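# Vicious Walkers and Many-Particle Correlations of Reaction-Diffusion in One-dimensional Random Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real space renormalization group for Sinai's model gives the density of reacting particles and the probability that two walkers avoid each other. At fixed separations it gives zero for all higher correlations. These are obtained here rigorously, with their amplitudes. The disorder averaged probability that $N$ walkers have not met by time $t$ decays as $t^{-\lfloor (N-1)^2/4\rfloor}(\ln t)^{-N}$. The $n$-point function of the process $A+A\to A,\emptyset$ decays as $t^{-\lfloor n^2/4\rfloor}(\ln t)^{-n-1}$. Both are dominated by rare landscapes in which several barriers are tuned to $\ln t$.

---

Particles that react on contact develop strong anticorrelations in low dimensions. On a homogeneous line the probability that $N$ "vicious" walkers never meet decays as $t^{-N(N-1)/4}$ [1], and the $n$-point function of coalescing particles as $t^{-n(n+1)/4}$ [2]. Much less is known in a quenched random force field, where even one walker is slowed to $x\sim\ln^2t$ [3]. Fisher, Le Doussal and Monthus [4] treated such systems by a real space renormalization group (RSRG) that puts each particle at the bottom of its renormalized valley. It yields persistence exponents, the meeting time of two walkers [5], and the densities and spacings of reacting particles on the scale $\ln^2t$ [6]. But a valley then holds at most one particle. The method therefore gives zero for the probability of finding two particles at a fixed distance, or of three nearby walkers avoiding each other.

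In this Letter we obtain the exact long time form of all these quantities. The closest earlier result is that of Gallesco [7], who found the power of $t$ for $N$ walkers in a typical sample on a half-line. He left the full line aside, and noted that the available estimates were too coarse to evaluate the Karlin–McGregor determinant. (Recurrence of collisions was studied in [8].) We work on the full line and determine the power of $t$, the power of $\ln t$ and the amplitude of the disorder average. The main step is to control the time derivatives of the dynamics among valleys, which resolves the cancellations in that determinant.

Each site $x\in\mathbb Z$ carries rates $w_x^\pm$ for jumps to $x\pm1$. The pairs $(w_x^+,w_x^-)$ are independent and identically distributed, and bounded away from $0$ and $\infty$. We assume that $\ln(w_x^-/w_x^+)$ has mean zero, variance $2\sigma$ and no atoms. This includes the zigzag landscape of [4] with bounded, continuously distributed barriers. The potential lives on the bonds $z\in\mathbb Z+\frac12$, with $V_{x+1/2}-V_{x-1/2}=\ln(w_x^-/w_x^+)$. Writing $\nabla f(v)=f(v+\frac12)-f(v-\frac12)$, the resistances, equilibrium weights and generator are

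$$s_z=e^{V_z},\qquad \pi_x=\frac1{w_x^+s_{x+1/2}},\qquad L=\pi^{-1}\nabla s^{-1}\nabla .\tag1$$

Let $P_N(\mathbf x,t)$ be the probability that no two of $N$ independent walkers, started at $x_1<\dots<x_N$ in the same environment, meet up to time $t$.

In the reaction problem the particles sit on the bonds. They hop across $x$ to the right with rate $w_x^-$ and to the left with rate $w_x^+$, and so feel independent random forces. Two particles that meet annihilate with probability $r$ and coalesce otherwise. Initially the bonds are occupied independently with probability $c\in(0,1]$, with $(r,c)\ne(1,1)$. Let $\rho_n(\mathbf z,t)$ be the probability that $z_1<\dots<z_n$ are all occupied at time $t$.

The amplitudes are sums over interlacing points, of a type familiar for birth and death chains [9]. Write $\mathbf z\prec\mathbf x$ for $x_1<z_1<x_2<\dots<z_n<x_{n+1}$. Set $\Delta_0=\Delta_1=1$ and

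$$\Delta_{n+1}(\mathbf x)=\sum_{\mathbf z\prec\mathbf x}\tilde\Delta_n(\mathbf z),\qquad \tilde\Delta_n(\mathbf z)=\prod_is_{z_i}\sum_{\mathbf x'\prec\mathbf z}\Delta_{n-1}(\mathbf x')\prod_i\pi_{x_i'} .\tag2$$

Let $\langle\cdot\rangle$ denote the average over the *infinite hill*. This is Golosov's valley [10] upside down: $V$ is conditioned never to exceed $V_{1/2}$, and normalized by $\sum_zs_z=1$. Define

$$\mathcal Y_N(\mathbf x)=\sum_{y\in\mathbb Z}\langle\Delta_N(\mathbf x+y)\rangle,\qquad \tilde{\mathcal Y}_n(\mathbf z)=\sum_{y\in\mathbb Z}\langle\tilde\Delta_n(\mathbf z+y)\rangle .\tag3$$

These are positive. They are finite because each term is at most a constant times $\langle s_{y+1/2}\rangle$. Finally let

$$a_N=\Big\lfloor\frac{(N-1)^2}4\Big\rfloor,\qquad G_k=\prod_{j=0}^{k-2}j!,\qquad K_N=\sigma\,G_{\lfloor N/2\rfloor}G_{\lceil N/2\rceil}.$$

Our results are that, for every $N\ge2$, $n\ge1$ and fixed positions,

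$$\boxed{\ \overline{P_N(\mathbf x,t)}\simeq\frac{K_N\,\mathcal Y_N(\mathbf x)}{t^{a_N}(\ln t)^N}\ }\tag4$$

$$\boxed{\ \overline{\rho_n(\mathbf z,t)}\simeq\frac{K_{n+1}\,\tilde{\mathcal Y}_n(\mathbf z)}{(1+r)^n\,t^{\lfloor n^2/4\rfloor}(\ln t)^{n+1}}\ }\tag5$$

Here the bar is the disorder average, and $\simeq$ means that the ratio tends to $1$ as $t\to\infty$.

The lowest cases, $\overline{P_2}\simeq\sigma(x_2-x_1)/\ln^2t$ and $\overline{\rho_1}\simeq\sigma/[(1+r)\ln^2t]$, are those known from the RSRG [5,6]. The next case gives an independent check. Since $(w_0^++w_0^-)\tilde\Delta_2(-\frac12,\frac12)=s_{-1/2}+s_{1/2}$, for $w^++w^-=1$ we get

$$\overline{P_3(-1,0,1;t)}\simeq\frac{2\sigma}{t\ln^3t}.$$

At $r=0$ this is also the coalescence rate per site, by (5), and it equals $-\frac{d}{dt}(\sigma/\ln^2t)$.

The exponents have a simple origin. Put $\Gamma=\ln t$. The walkers start near the summit of a barrier higher than $\Gamma$, which has probability of order $\Gamma^{-2}$, and split into two nearly equal groups. Each group spreads over successive valleys whose outward barriers equal $\Gamma$ to within $O(1)$. There are $N-2$ such barriers, each with probability of order $1/\Gamma$, and a group of $k$ walkers pays a factor $t^{-k(k-1)/2}$. The rest of the Letter is a proof.

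We first reduce $P_N$ to time derivatives of the kernel $p_t(x,\cdot)$ of $e^{tL}$. For signed measures $\mu_1,\dots,\mu_N$ let

$$I(\mu_1,\dots,\mu_N)=\sum_{x_1'<\dots<x_N'}\det[\mu_i(x'_j)].$$

This form is multilinear, alternating, and bounded by $\prod\|\mu_i\|_1$. The Karlin–McGregor formula [11] states that $P_N=I(p_t(x_1,\cdot),\dots,p_t(x_N,\cdot))$.

Fix a site $y$ and, for the local expansion, normalize $s_{y+1/2}=1$. Define

$$\ell_{2i}f=L^if(y),\qquad \ell_{2i+1}f=L^if(y+1)-L^if(y).$$

The functionals $\ell_0,\dots,\ell_j$ determine $f$ on $j+1$ consecutive sites. Hence $f(x)=\sum_je_j(x)\ell_jf$, with finitely many terms, where $e_j$ is the dual basis. It is characterized as follows: applying $s^{-1}\nabla$ and $\pi^{-1}\nabla$ alternately, $j$ times in all, turns $e_j$ into the constant $1$, and $\ell_ie_j=0$ for $i<j$. Repeated subtraction of adjacent rows then reproduces the recursion (2), so that $\det[e_j(x_i)]_{j<N}=\Delta_N(\mathbf x)$.

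With $\mu_j=t^{\lfloor j/2\rfloor}\ell_jp_t$, the Cauchy–Binet formula gives

$$P_N(\mathbf x+y,t)=\sum_{|J|=N}t^{-\sum_{j\in J}\lfloor j/2\rfloor}\,\det[e_j(x_i+y)]_{j\in J}\ I(\mu_j,\,j\in J).\tag6$$

The sum is finite, and the determinants are bounded uniformly in the environment. The smallest exponent is $a_N$. It is attained by $J=\{0,\dots,N-1\}$ and, for odd $N$, also by $\{0,\dots,N-2,N\}$. We call the determinant for this second set $\Delta'$.

Below, $C$ denotes constants. A quantity is *negligible* if it is smaller than every power of $1/\Gamma$, uniformly in the environments considered. Three facts control time derivatives.

(a) For a reversible chain on a finite set, let $\mathcal R=1+\ln(\sum\pi/\min\pi)$. Then in the sup norm

$$\|L^ie^{uL}\|\le C_i(\mathcal R/u)^i.\tag7$$

This is a standard interpolation argument. For $\mathrm{Re}\,\zeta\ge0$ the operator $e^{\zeta L}$ is a contraction in $\ell^2(\pi)$, so its sup norm is at most $e^{\mathcal R/2}$. For $\zeta>0$ that norm is $1$. The Phragmén–Lindelöf principle gives $\|e^{\zeta L}\|\le e^{\mathcal R|\arg\zeta|/\pi}$. Cauchy's formula on the disc of radius $u/2\mathcal R$ about $u$ gives (7).

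(b) Suppose a function of $u$ is negligible on $[t/2,2t]$, and each scaled derivative $t^i\partial_u^i$ is bounded there by a power of $\Gamma$. Then its scaled derivatives at $t$ are negligible. Indeed, if the function is at most $\epsilon$, a finite difference with step $\delta t$ bounds the $i$th one by $C\epsilon\delta^{-i}+\Gamma^C\delta$. Take $\delta=\epsilon^{1/(i+1)}$.

(c) If $f(u)=\alpha_0+\sum_{j=1}^k\alpha_je^{\lambda_ju}$ with real $\alpha_j,\lambda_j$, then for $a<u<b$

$$|f'(u)|\le\frac{2k-1}{\min(u-a,\,b-u)}\max_{[a,b]}|f| .$$

This is the inequality of Borwein and Erdélyi [12]. By iteration, if such a sum, or a limit of such sums, is bounded on $[t/4,4t]$, then its scaled derivatives are bounded on $[t/2,2t]$. The constants depend on $k$ but not on the rates.

We now describe the landscape. Let

$$W=(\ln\Gamma)^2,\qquad h=\Gamma-W.$$

A *top* is a bond from which $V$, in both directions, falls by $h$ before exceeding its starting value. *Bottoms* are defined likewise, and are represented by the site on their left. Tops and bottoms alternate [13]; they are the extrema that the RSRG keeps at scale $h$. On the slope between two of them $V$ never backtracks by $h$. A *valley* is the set of sites between consecutive tops, and a *hill* is the set of bonds between consecutive bottoms.

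Let $\mathcal A$ be the event that the bond $\frac12$ is a top. By optional stopping, $V$ falls by $h$ before exceeding its start with probability $\simeq\bar\eta/h$, where $\bar\eta$ is the mean ascending ladder height in that direction. The product of the two mean ladder heights is half the variance [14]. Thus $\mathrm{Prob}(\mathcal A)\simeq\sigma/\Gamma^2$.

Every bond belongs to exactly one hill. Translation invariance therefore gives

$$t^{a_N}\overline{P_N(\mathbf x,t)}=\mathrm{Prob}(\mathcal A)\,\mathbb E[Z\,|\,\mathcal A],\qquad Z=t^{a_N}\sum_yP_N(\mathbf x+y,t),\tag8$$

where $y+\frac12$ runs over the central hill. From now on we condition on $\mathcal A$, and we must show that $\mathbb EZ\simeq(K_N/\sigma)\,\mathcal Y_N\,\Gamma^{2-N}$.

Label the tops $M_0=\frac12,M_{\pm1},\dots$ and the bottoms $b_{\pm1},b_{\pm2},\dots$, so that valley $j>0$ lies between $M_{j-1}$ and $M_j$. Moving to the right, let $c_0$ be the first bond where $V$ has fallen by $h$. Let $c_1$ be the next bond where $V$ is at least $h$ above its minimum since $c_0$. Let $c_2$ be the next where it is at least $h$ below its maximum since $c_1$, and so on. *Block* $i$ runs from $c_{i-1}$ to $c_i$. Block $2j-1$ contains the bottom of valley $j$, and block $2j$ contains $M_j$. Do the same on the left, and call the stretch between the two $c_0$ the *core*. By the strong Markov property the core and all the blocks are independent.

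Call a block *regular* if $V$ advances by $2W$ before it retreats by $h-2W$ from its starting value. Advancing means going down in odd blocks and up in even ones. By the gambler's ruin estimate, a block is irregular with probability $O(W/\Gamma)$. A slope that ends in a regular block has height at least $\Gamma+W$. Throughout a regular block the retreat is at most $h-2W+C$. Let $k_\pm$ be the least $j$ for which block $2j$ on the side $\pm$ is regular, and let $k=k_++k_-$.

Fix a large integer $K$. We may restrict to environments in which:

- the core and the first $2K$ blocks on each side are shorter than $\Gamma^4$;
- on each side $V$ rises outward by $\Gamma^2$ somewhere between the distances $\Gamma^6$ and $\Gamma^7$.

Indeed, block lengths have exponential tails on the scale $\Gamma^2$, and each stretch of length $\Gamma^4$ contains such a rise with probability bounded below. The excluded environments have probability $O(e^{-\Gamma^2/C})$, which is smaller than any power of $1/t$.

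We use two elementary estimates on the walk. In them, $V$ at a site means $V$ on an adjacent bond.

First, a walker leaves a site $a$ at most $Cu$ times on average up to time $u$. Each excursion crosses the bond $z$ with probability at most $Ce^{V_a-V_z}$. So

$$\mathrm{Prob}_a(\text{cross }z\text{ by time }u)\le Cu\,e^{V_a-V_z}.\tag9$$

We may therefore reflect the walkers at $\pm\Gamma^7$, changing $P_N$ by $O(te^{-\Gamma^2})$. In this box $\mathcal R\le C\Gamma^7$. By (6) and (7), $Z\le\Gamma^C$ with $C$ independent of $K$. The sets $J$ with exponent above $a_N$ contribute at most $\Gamma^C/t$, and we drop them.

Second, suppose that from every site $x$ a set $S$ can be reached without $V$ exceeding $V_x+H$. The mean time spent at $x$ before hitting $S$ is at most $\pi_x$ times the resistance from $x$ to $S$. The mean hitting time of $S$ is therefore at most $\Gamma^Ce^H$. For the set of bottoms this gives $\tau=\Gamma^Ce^h$, and $\tau/t$ is negligible. Let $\varphi_j(x)$ be the probability that $b_j$ is the first bottom hit from $x$. Dynkin's formula gives

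$$\Big|f(x)-\sum_j\varphi_j(x)f(b_j)\Big|\le\tau\|Lf\| .\tag{10}$$

Write $\varphi_\pm=\varphi_{\pm1}(y)$ and $\nu=\varphi_1(y+1)-\varphi_1(y)=s_{y+1/2}/R_0$, where $R_0$ is the resistance of the central hill. Note that $\sum_y\nu=1$. By (7) and (10), up to negligible errors in $\|\cdot\|_1$,

$$\mu_{2i}=\varphi_-v_i^-+\varphi_+v_i^+,\qquad \mu_{2i+1}=\nu\,(v_i^+-v_i^-),\qquad v_i^\pm=t^i\partial_t^ip_t(b_{\pm1},\cdot).\tag{11}$$

Next we identify the landscapes that matter. The event $k>K$ has probability $O((W/\Gamma)^{K-1})$. Since $Z\le\Gamma^C$, it contributes $o(\Gamma^{2-N})$ once $K$ is large.

For $k\le K$, let $B$ be the union of the valleys $-k_-,\dots,k_+$. Its two outermost slopes have height at least $\Gamma+W$. By (9), reflecting the walk at the ends of $B$ changes $p_u(b_{\pm1},\cdot)$ negligibly for $u\le4t$.

The walk in $B$ killed at the $k$ bottoms has all its relaxation rates at least $1/\tau$. By the min-max principle, the reflected walk has at most $k$ relaxation rates below $1/\tau$, including the rate zero. (This link between valleys and slow modes is studied in detail in [15].) The remaining modes contribute at most $e^{\mathcal R/2-u/\tau}$, which is negligible for $u\ge t/4$. Thus $p_u(b_{\pm1},\cdot)$ is negligibly close, on $[t/4,4t]$, to a combination of $k$ fixed measures with exponential coefficients.

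Test this approximation against functions bounded by $1$, and apply (a), (b) and (c). It follows that the $v_i^\pm$ have bounded norms and lie negligibly close to a space of dimension $k$. Both leading sets $J$ contain the index $1$, which supplies a factor $\nu$ by (11). Hence

$$Z\le C_K\quad\text{if }k\le K,\qquad Z\text{ is negligible}\quad\text{if }k<N.\tag{12}$$

The probability of $N-1$ or more irregular blocks among the first $2K$ on each side is $O((W/\Gamma)^{N-1})=o(\Gamma^{2-N})$. By (12), it remains only to treat the *staircases*. These have $k=N$, and all the odd blocks up to $2k_\pm-1$ are regular.

We now solve the dynamics on a staircase. Suppose first that some outward slope in $B$ is lower than $\Gamma-W/2$, and remove the bottom at its foot from $S$. The other $N-1$ bottoms are reached in mean time at most $\Gamma^Cte^{-W/2}$. The preceding argument then shows that $Z$ is negligible. So assume that all slopes in $B$ have height at least $\Gamma-W/2$.

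Let $\Pi_j$ be the weight $\sum\pi_x$ of valley $j$, and $R_{jj'}$ the resistance between neighboring bottoms. Let $Q$ generate the chain on the $N$ valleys with rates $1/(\Pi_jR_{jj'})$. Each rate is at most $Ce^{-H}$, where $H$ is the height of the slope climbed.

For $x$ in valley $j$, on the side facing $j'$, we have $1-\varphi_j(x)=\varphi_{j'}(x)=R(b_j,x)/R_{jj'}$, where $R(b_j,x)$ is the resistance from $b_j$ to $x$. Also $\pi_xR(b_j,x)\le\Gamma^Ce^h$. Therefore

$$\sum_x\pi_x\,|\varphi_j(x)-\mathbf 1_{\text{valley }j}(x)|\le\Gamma^Ce^h\sum_{j'}R_{jj'}^{-1}\le\Gamma^Ce^{-W/2}\,\Pi_j .\tag{13}$$

Take $f=e^{uL}g$ in $B$, with $|g|\le1$, and put $F_j(u)=f(b_j)$. Summation by parts gives exactly

$$\sum_x\pi_x\varphi_j(x)Lf(x)=\Pi_j\,(QF)_j .$$

Apply (10) to $Lf$ on the left side, and use (13) and (7). This yields

$$\|\partial_uF-QF\|\le\Gamma^C\big(e^{-W/2}/u+\tau/u^2\big).$$

The integral of the right side from $u_0=te^{-3W/4}$ to $4t$ is negligible, and so is $u_0\|Q\|$. With $\chi_j=p_{u_0}(b_j,\cdot)$, we obtain for $t/4\le u\le4t$

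$$p_u(b_{\pm1},\cdot)=\sum_j(e^{uQ})_{\pm1,j}\,\chi_j+\text{negligible}.\tag{14}$$

By (9), $\chi_j$ has negligible mass outside valley $j$. By reversibility $\chi_j(x)\le\pi_x/\pi_{b_j}$, so its mass within any fixed distance of the tops is negligible too. Removing these parts, we may take the $\chi_j$ to be probabilities with separated, ordered supports. In left-to-right order they then satisfy $I=1$.

The rates of $Q$ that point inward, or across $M_0$, are at most $Ce^{-W}/t$. We may set them to zero in (14). By (a), (b) and (c), Eq. (14) can then be differentiated. In the basis $\chi_j$, the measure $v_i^\pm$ is the row $\pm1$ of $(tQ)^ie^{tQ}$, up to negligible errors.

Let $q_1,\dots,q_{k_+-1}$ be the outward rates on the right. The row $1$ of $Q^i$ ends in valley $i+1$, with entry $q_1\cdots q_i$. Also $\det e^{tQ}=e^{t\,\mathrm{tr}\,Q}$. The rows $v_0^+,\dots,v_{k_+-1}^+$ therefore have determinant

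$$\Xi_+=\prod_{j=1}^{k_+-1}(tq_j)^{k_+-j}e^{-tq_j},\tag{15}$$

and $\Xi_-$ is defined likewise.

In (11), each pair $(\mu_{2i},\mu_{2i+1})$ is obtained from $(v_i^-,v_i^+)$ by a matrix of determinant $\nu$. The order $-1,1,-2,2,\dots$ is an even permutation of the left-to-right order. If more than $k_\pm$ rows belong to the side $\pm$, the determinant vanishes. So, with $m=\lfloor N/2\rfloor$ and up to negligible errors,

$$t^{a_N}P_N(\mathbf x+y,t)=\Xi_-\Xi_+\,\nu^m\times\begin{cases}\Delta_N,&k_-=k_+=m,\\ \varphi_\pm\Delta_N\pm\nu\Delta',&k_\pm=m+1,\ k_\mp=m,\\ 0,&\text{otherwise.}\end{cases}\tag{16}$$

Each $q_j$ lies between $\Gamma^{-C}e^{-H}$ and $Ce^{-H}$. Thus (16) also holds when a slope is lower than $\Gamma-W/2$, both sides being negligible.

To average (16), we first express the rates through independent blocks. Let $1/\hat q_j$ be the weight of block $2j-1$ times the resistance of block $2j$. It obeys the same bounds as $1/q_j$. The corresponding factor in (15) is therefore negligible for both rates unless $|H-\Gamma|\le W/2$. In that case block $2j$ advances by between $W/2-C$ and $3W/2$.

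The resistance between $b_j$ and $b_{j+1}$ includes parts of blocks $2j\pm1$. On these $V\le V_{M_j}-W/2+C$, so they are a negligible fraction. The weight $\Pi_j$ includes the part before $c_{2j-2}$, where $V\ge V_{b_j}+2W-C$, which is also a negligible fraction. It further includes the part of block $2j$ before $M_j$. This is a negligible fraction unless $V$ retreats there by $h-W$.

Such a retreat requires $V$ to fall by $h-W$ before rising by $2W$, and then to regain its starting value before the block ends. This has probability $O(W^2/\Gamma^2)$. Together with the other $N-3$ irregular blocks it contributes $o(\Gamma^{2-N})$.

The factors in (15) are bounded Lipschitz functions of $\ln q_j$, so we may replace $q_j$ by $\hat q_j$. We may also drop the requirement that blocks $2,4,\dots,2k_\pm-2$ be irregular, since a regular one makes its factor negligible.

Now condition on the core and the odd blocks. Then $-\ln(t\hat q_j)=E-\lambda$. Here $\lambda=W+O(\ln\Gamma)$ is fixed by block $2j-1$, and $E=\ln\sum_ze^{V_z-V_{c_{2j-1}}}$ is a sum over block $2j$. The factors in (15) are $g_a(E-\lambda)$, with $g_a(v)=\exp(-av-e^{-v})$ and $a\ge1$. We claim that, uniformly for $W/2\le\lambda\le2W$,

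$$\Gamma\,\mathbb E\,g_a(E-\lambda)\to\int g_a=(a-1)!\ .\tag{17}$$

To prove this, cut the potential at the successive records of its maximum. The resulting excursions are independent. They have bounded height gains $\eta_i>0$, and resistances $\xi_i\ge1$ measured from their starting levels. The mean of $\xi_i$ is finite, because by time reversal it is the integral of $e^{-v}$ against the renewal measure of the descending ladder heights [14].

The block ends in the first excursion that falls by $h$. Each does so with probability $p\simeq\bar\eta/\Gamma$. Reading the earlier excursions backward gives

$$\mathbb E\,g_a(E-\lambda)=p\sum_{n\ge0}\mathbb E\big[g_a(\ln Y_n-\lambda);\ \text{excursions }1,\dots,n\text{ do not fall by }h\big].$$

Here $Y_n=\xi_n+e^{\eta_n}Y_{n-1}$, and $Y_0$ is the resistance of the last, truncated excursion. It is independent of the others, and $1\le Y_0\le\Gamma^4$ with probability tending to one.

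At each step $\ln Y_n$ increases by at least $\eta_n$. Its number of visits to a unit interval thus has a uniformly bounded second moment. The same is then true of $\sum_ng(\ln Y_n-\lambda)$, for any bounded $g$ decaying exponentially in both directions. This includes $g_a$ and the local supremum of $|g_a'|$. Events of vanishing probability may therefore be discarded. In particular the restriction on the excursions can be removed: for $n\le W^2$ it fails with probability at most $W^2p$, and the terms $n>W^2$ have vanishing total mean.

With $S_n=\eta_1+\dots+\eta_n$,

$$\ln Y_n=S_n+\ln\Big(Y_0+\sum_{i\le n}\xi_ie^{-S_i}\Big),$$

and the series converges almost surely. Freeze it at $i=n_0$. As $n_0\to\infty$, this changes $\ln Y_n$ by an amount tending to zero in probability, uniformly in $n\ge n_0$ and $Y_0\ge1$. The effect on the mean of the sum then tends to zero as well. Given $Y_0$ and the first $n_0$ excursions, the frozen sum is a renewal sum, and $\lambda-\ln Y_{n_0}\to\infty$. The law of $\eta_i$ has no atoms, so the key renewal theorem [14] gives the limit $\bar\eta^{-1}\int g_a$. This proves (17).

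The blocks that are required to be regular are so with probability tending to one. By (17), the average of $\Xi_-\Xi_+$ over a staircase is therefore

$$\simeq G_{k_-}G_{k_+}\,\Gamma^{2-N}.\tag{18}$$

The first blocks on both sides are regular, so the hill outside the core carries a negligible fraction of $R_0$. The other factor in (16), summed over $y$, is then a bounded function of the core up to negligible errors. For odd $N$ the two staircases have the same asymptotic weight (18). The terms $\pm\nu\Delta'$ cancel, and $\varphi_-+\varphi_+=1$.

In all cases we are left with $\sum_y\nu^m\Delta_N(\mathbf x+y)$. Under $s\to\kappa s$, $\pi\to\pi/\kappa$, the sum (2) is multiplied by $\kappa^m$. So $\nu^m\Delta_N$ is just $\Delta_N$ evaluated with the resistances of the hill normalized to total one.

It remains to let $h\to\infty$ in the core. On one side, let $U_i$ be the potential $i$ steps from the top, measured from the top. The first $n$ steps have the free law, restricted to $U_1,\dots,U_n\le0$ and multiplied by the ratio of the probabilities of reaching $-h$ first from $U_n$ and from $0$. By optional stopping this ratio is at most $C(1+|U_n|)$. It converges to the harmonic function that defines the infinite hill [10].

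The mean resistance of the core beyond $n$ steps is at most

$$C\sum_{i>n}\mathbb E_{\rm free}\big[(1+|U_i|)e^{U_i};\ U_1,\dots,U_i\le0\big].$$

This tends to zero as $n\to\infty$, by the same time reversal as before. Hence $\mathbb E\sum_y\nu^m\Delta_N\to\mathcal Y_N(\mathbf x)$. Together with (8) and (18), this proves (4).

Finally we turn to the reacting particles, using the known duality and the equivalence between annihilation and coalescence [16]. Start with one cluster on every bond. Move the clusters by Poisson clocks with the given rates, merging them when they meet.

Under a rightward ring at $x$, the preimage of $\{z>x\}$ is $\{z>x-1\}$. Under a leftward ring it is $\{z>x+1\}$. Read backward in time, these boundaries are therefore walkers with generator $L$, independent until they meet. The cell $(x_i,x_{i+1})$ contains a cluster at time $t$ exactly when the walkers from its two ends have not met. Their final distance is the total mass in the cell. Thus $P_{n+1}(\mathbf x,t)$ is the probability that all $n$ cells are occupied.

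Let $\epsilon_n=t^{-a_{n+1}}\Gamma^{-n-1}$. A fixed window contains more than $n$ clusters with probability bounded by a finite sum of terms $P_{n+2}$. By (4) this is $o(\epsilon_n)$ on average. The $n$-point function $\rho_n^0$ of the clusters therefore satisfies

$$\sum_{\mathbf z\prec\mathbf x}\overline{\rho_n^0(\mathbf z,t)}=\overline{P_{n+1}(\mathbf x,t)}+o(\epsilon_n).\tag{19}$$

The choice $x_1=z_1-\frac12$, $x_{i+1}=z_i+\frac12$ makes $\mathbf z$ the componentwise largest term in the sum. So these relations are triangular and can be inverted. By (2), $\tilde{\mathcal Y}_n$ and $\mathcal Y_{n+1}$ obey the same relations exactly. Hence $\overline{\rho_n^0}\simeq K_{n+1}\tilde{\mathcal Y}_n\,\epsilon_n$.

For general $r$ and $c$, let each cluster carry a particle or not. If two merging clusters do so with probabilities $\alpha$ and $\alpha'$, the result does so with probability $\alpha+\alpha'-(1+r)\alpha\alpha'$. The quantity $1-(1+r)\alpha$ is thus multiplicative. Given the motion, clusters carry particles independently. One of mass $M$ does so with probability

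$$\frac{1-\theta^M}{1+r},\qquad \theta=1-(1+r)c\in(-1,1).$$

It suffices to show that the masses are large. Restrict the sum defining $I$ to final positions with some gap below a fixed $M$. The restricted form obeys the same norm bound, and it vanishes on the $\chi_j$ because their supports are separated. So on staircases such final positions contribute negligibly. On the other landscapes they contribute at most $P_{n+1}$, whose average there was shown to be $o(\epsilon_n)$. When the window holds exactly $n$ clusters, their masses are these gaps. Letting $t\to\infty$ and then $M\to\infty$ gives the factor $(1+r)^{-n}$ and proves (5).

In summary, we have obtained the exact long time form of all fixed-distance correlations of one-species reaction-diffusion in a Sinai landscape, and of the survival probability of any number of vicious walkers. The RSRG results are the first members of the two families, and the only ones that decay as a pure power of $\ln t$. For large $n$ the exponent $\lfloor n^2/4\rfloor$ agrees to leading order with the value $n(n+1)/4$ of the pure system, although the particles travel only a distance $\ln^2t$. A uniform force, forces taking values in a lattice, and the behavior of a typical sample on the full line are not treated here.

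---

[1] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[2] R. Munasinghe, R. Rajesh, R. Tribe and O. Zaboronski, Commun. Math. Phys. **268**, 717 (2006).

[3] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[4] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. Lett. **80**, 3539 (1998); cond-mat/9710270.

[5] P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[6] P. Le Doussal and C. Monthus, Phys. Rev. E **60**, 1212 (1999).

[7] C. Gallesco, ESAIM Probab. Stat. **17**, 257 (2013); arXiv:0903.4697.

[8] A. Devulder, N. Gantert and F. Pène, arXiv:1807.04019.

[9] T. Assiotis, *Random surface growth and Karlin–McGregor polynomials*, Electron. J. Probab. **23** (2018). For collision times of other inhomogeneous chains see T. Assiotis and M. F. Nyamundanda, arXiv:2606.27261.

[10] A. O. Golosov, Commun. Math. Phys. **92**, 491 (1984); J. Bertoin and R. A. Doney, Ann. Probab. **22**, 2152 (1994).

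[11] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[12] P. Borwein and T. Erdélyi, J. Reine Angew. Math. **476**, 127 (1996).

[13] J. Neveu and J. Pitman, Séminaire de Probabilités XXIII, Lecture Notes in Math. **1372**, 239 (1989).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XI, XII and XVIII.

[15] A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008).

[16] G. M. Schütz, cond-mat/9707293; G. M. Schütz and K. Mussawisade, Phys. Rev. E **57**, 2563 (1998).
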